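\documentclass[10pt]{amsart}
\usepackage{mathrsfs,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}

\newcommand{\ue}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\rf}{\mathrm{f}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sN}{\mathscr{N}}
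\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Solutions to Pell inequalities of polynomial size]
{Counting solutions to Pell inequalities of arbitrary polynomial size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\alpha>0$ and $\lambda\in\,]0,1]$, an asymptotic formula is obtained for the number of primitive solutions of $|t^2-Du^2|<\lambda\sqrt D$ with $D\leq x$ and $t+u\sqrt D\leq D^{\frac12+\alpha}$. This is Hooley's problem on the Pell equation, averaged over the right-hand side. More generally, for every $A$ and almost all $D$, the first $A\log D$ partial quotients of $\sqrt D$, or of any fixed higher root of $D$, are shown to obey the laws of Gauss--Kuzmin, Khinchin and L\'evy. The proofs rest on Vojta's height inequality. Independently of it, a lower bound of Fouvry and Jouve for fundamental solutions is extended to all exponents.
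\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Throughout, $D$ is a positive integer which is not a square. Among the numbers $t+u\sqrt D$ formed from positive integers with
\begin{align*}
t^2-Du^2=1
\end{align*}
there is a smallest one, the fundamental solution $\varepsilon_D$, and the others are its powers. For $\alpha>\beta\geq0$, put
\begin{align*}
S^\rf(x,\alpha)&:=|\{D\leq x:\varepsilon_D\leq D^{\frac12+\alpha}\}|,\\
S^\rf(x;\alpha,\beta)&:=|\{D\leq x:D^{\frac12+\beta}\leq\varepsilon_D\leq D^{\frac12+\alpha}\}|.
\end{align*}
The study of these quantities began with Hooley \cite{Ho84}.

\begin{theoremABC}[Hooley]\label{thm:Hooley}
For fixed $\alpha\in\,]0,\frac12]$ and $x\rightarrow+\infty$,
\[S^\rf(x,\alpha)=\Big(\frac{4\alpha^2}{\pi^2}+o(1)\Big)\sqrt x\log^2x.\]
\end{theoremABC}

\begin{conjecture}[Hooley]\label{conj:Hooley}
For every fixed $\alpha>\frac12$, the quantity $S^\rf(x,\alpha)$ is asymptotic to a positive constant multiple of $\sqrt x\log^2x$.
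\end{conjecture}

Hooley also proposed a value for the constant, which grows linearly with $\alpha$. For $\alpha\leq1$, lower bounds in this direction are due to Fouvry \cite{Fo16}, Bourgain \cite{Bo15} and Xi \cite{Xi18}. Fouvry and Jouve \cite{FJ12} proved that $S^\rf(x;\alpha,\beta)\gg\sqrt x\log^2x$ if $\beta<\frac32$. As for upper bounds, Reuss \cite{Re12} showed that $S^\rf(x,\alpha)=o(x)$ for $\alpha<\frac52$, and Diao \cite{Di26} has recently removed the restriction on $\alpha$.

\begin{theoremABC}[Diao]
There is an absolute constant $c>0$ such that $S^\rf(x,\alpha)\ll x^{1-c/\alpha^2}$ for each fixed $\alpha\geq\frac52$.
\end{theoremABC}

Behind Conjecture \ref{conj:Hooley} lies the expectation that the small values of $t^2-Du^2$ keep their random behaviour when $u$ is an arbitrarily large power of $D$. Our purpose is to confirm this expectation at the scale $\sqrt D$, which is the usual size of these values. We need one deep input.

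\begin{theoremABC}[Vojta's height inequality]\label{thm:Vojta}
Let $Y$ be a smooth projective variety over $\bQ$ with canonical divisor $K_Y$. Let $\Delta$ be a reduced simple normal crossings divisor, $\mathcal L$ a big divisor, and $\varepsilon>0$. There is a proper Zariski closed subset $Z\supset\Delta$ such that
\[\lambda_{\Delta,\infty}(P)+h_{K_Y}(P)\leq\varepsilon h_{\mathcal L}(P)+O(1)\qquad(P\in Y(\bQ)\setminus Z).\]
Here $h$ denotes a logarithmic height, and $\lambda_{\Delta,\infty}$ is a Weil function of $\Delta$ at the real place.
\end{theoremABC}

This was conjectured in \cite[Conjecture 3.4.3]{Vo87}. It is a special case of the truncated inequality \cite[Conjecture 2.3]{Vo98}, of which a formalized proof was given by OpenAI in 2026. We take the result from \cite[Theorem 2.2]{C26} and \cite[Appendix A]{M26}, and we have not examined its proof. A reader who does not wish to rely on it should read Theorems \ref{thm:main} and \ref{thm:GK} and Corollary \ref{cor:GK} as consequences of Vojta's conjecture. It is used exactly once, in Lemma \ref{lm:Jacobian}.

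Denote by $T(x,\alpha,\lambda)$ the number of triples $(D,t,u)$ of positive integers with
\[D\leq x,\qquad (t,u)=1,\qquad |t^2-Du^2|<\lambda\sqrt D,\qquad t+u\sqrt D\leq D^{\frac12+\alpha},\]
and by $T'(x,\alpha,\lambda)$ the number of those in which $D$ is prime.

\begin{theorem}\label{thm:main}
Fix any $\alpha>0$ and $\lambda\in\,]0,1]$. As $x\rightarrow+\infty$,
\[T(x,\alpha,\lambda)=\Big(\frac{6\alpha\lambda}{\pi^2}+o(1)\Big)x\log x,\qquad
T'(x,\alpha,\lambda)=\Big(\frac{6\alpha\lambda}{\pi^2}+o(1)\Big)x.\]
\end{theorem}

We know of no earlier asymptotic formula of this kind for any $\alpha>1$. In that range most values of $u$ occur in no solution at all, so one cannot proceed by fixing $u$ and evaluating a sum over residue classes modulo $u^2$.

Theorem \ref{thm:main} comes from a statement about continued fractions. Write $\theta=[a_0;a_1,a_2,\dots]$, with convergents $t_n/u_n$. A \emph{word} is a finite sequence $\bb$ of positive integers. Let $I(\bb)$ be the closure of the set of $y\in[0,1]$ whose expansion begins with $\bb$, and put $\mu(\bb)=\frac1{\log2}\int_{I(\bb)}\frac{\ud y}{1+y}$. Let $\nu_\bb(a_1,\dots,a_N)$ count the occurrences of $\bb$ in $(a_1,\dots,a_N)$. We say that $\theta$ is \emph{$(\bb,\varepsilon)$-regular at $N$} if $a_1,\dots,a_N$ exist and the three numbers
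\[\frac{\nu_\bb(a_1,\dots,a_N)}N-\mu(\bb),\qquad
\frac{\log(a_1\cdots a_N)}N-\log K_0,\qquad
\frac{\log u_N}N-\frac{\pi^2}{12\log2}\]
lie in $[-\varepsilon,\varepsilon]$, where $K_0=2.685\ldots$ is Khinchin's constant.

\begin{theorem}\label{thm:GK}
Fix a positive rational number $\rho\notin\bZ$, a word $\bb$, and real numbers $A\geq1$, $\varepsilon>0$. There is $\delta>0$ with the following property. Uniformly for integers $X\geq2$ and real $c\in[1,X^A]$, and for all but $O(X^{1-\delta})$ primes $p\in\,]X,2X]$, the number $cp^\rho$ is $(\bb,\varepsilon)$-regular at every $N\in[A^{-1}\log X,A\log X]$.
\end{theorem}

\begin{corollary}\label{cor:GK}
Let $\rho,\bb,A,\varepsilon$ be as above. For all but $o(x)$ integers $n\leq x$, and for all but $o(x/\log x)$ primes $n\leq x$, the number $n^\rho$ is $(\bb,\varepsilon)$-regular at every $N\in[A^{-1}\log x,A\log x]$.
\end{corollary}

The point is that $A$ is arbitrary: there are only $x$ numbers, and they are examined to a precision which is any fixed power of $1/x$. The statement covers $\sqrt[3]n$ as well as $\sqrt n$. The hypothesis $\rho\notin\bZ$ is clearly needed, and the numbers $\sqrt{n^2+1}$ show that exceptions do occur.

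The proof has three steps. First, a sharp \emph{upper} bound for the number of $p$ with $u_{n-1}/u_n$ in a short interval forces the expected statistics. This is the principle of Linnik's ergodic method; see \cite{Li68,ELMV12}. Second, Theorem \ref{thm:Vojta} bounds the number of integral solutions of a polynomial system by the number of integral solutions of its linearizations (Proposition \ref{prop:linear}). Here we build on McKinnon's derivation of repulsion between rational points from Vojta's conjecture \cite{Mc11}, and on the use of fibre powers in \cite{CHM97}. Related ideas of arithmetic differentiation appear in \cite{Vo11,Pa22}, and Theorem \ref{thm:Vojta} is applied to other counting problems in \cite{C26,M26}; we claim no priority for this general mechanism. Third, our linearized problem has too many solutions only if a certain matrix satisfies a small linear congruence modulo $p$. The key step, Proposition \ref{prop:resonance}, shows that this is rare. We add the congruence to the system and linearize again, and after two rounds we are led to the equation $\rho\in\bZ$.

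We do not prove Conjecture \ref{conj:Hooley}, since $\lambda$ must be fixed in Theorem \ref{thm:main}. Nor do we reach the whole period of $\sqrt D$, whose statistics were studied by Arnold \cite{Ar08} and, inside a fixed field, by Aka and Shapira \cite{AS18}. For the Pell equation itself, we settle the weak form of Conjecture \ref{conj:Hooley} formulated in the introduction of \cite{Xi18}.

\begin{theorem}\label{thm:window}
For any fixed $\alpha>\beta\geq0$ and all large $x$,
\[S^\rf(x;\alpha,\beta)\gg\sqrt x\log^2x.\]
\end{theorem}

This result is elementary and does not depend on Theorem \ref{thm:Vojta}. Its proof uses Dirichlet's device of multiplying $D$ by a square, so it says nothing new about squarefree $D$.

\subsection*{Notation and convention}
The letter $p$ denotes a prime, and $n\sim N$ stands for $N<n\leq2N$. We write $\rho=\rho_1/\rho_2$ with positive integers $\rho_1,\rho_2$. The maximum norm is $|\cdot|_\infty$, and $|S|$ is the Lebesgue measure of a union $S$ of intervals. Implied constants may depend on all fixed parameters, and we make no attempt to compute them.

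\section{Reduction to an upper bound: after Linnik}\label{sec:reduction}

\subsection{Words}
For a word $w=(b_1,\dots,b_k)$, put $|w|=k$, let $\overline w$ be the reversed word, and let $q(w)$ be the denominator of $[0;b_1,\dots,b_k]$. The empty word has $q=1$. We use the classical facts
\begin{equation}\label{eq:words}
\begin{gathered}
q(w)q(w')\leq q(ww')\leq2q(w)q(w'),\qquad q(\overline w)=q(w),\\
\tfrac12q(w)^{-2}\leq|I(w)|\leq q(w)^{-2},\qquad |w|\ll1+\log q(w),
\end{gathered}
\end{equation}
together with $u_n=q(a_1,\dots,a_n)$ and $u_{n-1}/u_n=[0;a_n,\dots,a_1]$.

A real function $F$ on words is \emph{admissible with mean $F_0$} if
\[F(ww')=F(w)+F(w')+O(1),\qquad F(w)\ll1+\log q(w),\]
and $F(a_1,\dots,a_k)/k\rightarrow F_0$ for almost every real number. The functions $\nu_\bb(w)$, $\log(b_1\cdots b_k)$ and $\log q(w)$ are admissible, with the means appearing in the definition of regularity; see \cite[Chapter 4]{IK02}. The next lemma is proved in the appendix.

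\begin{lemma}\label{lm:deviation}
Let $F$ be admissible and $\varepsilon>0$. There are an integer $k\geq1$ and $\sigma>0$ such that, for all positive multiples $L$ of $k$,
\[\sum_{\substack{|w|=L\\|F(w)-F_0L|>\varepsilon L}}q(w)^{-2}\leq\ue^{-\sigma L}.\]
\end{lemma}

\subsection{The upper bound}
The following estimate will be established in Section \ref{sec:upper}.

\begin{theorem}\label{thm:upper}
Fix $\rho$ as in Theorem $\ref{thm:GK}$ and $B\geq1$. There is $\eta>0$ with the following property. Let $X\geq2$ be an integer, let $c\in[1,X^B]$, and let $S\subset[0,1]$ be a finite union of closed intervals, each of length at least $X^{-\eta}$. The number of primes $p\sim X$ for which $cp^\rho$ has a convergent with
\[X^{1/B}<u_n\leq X^B,\qquad u_{n-1}/u_n\in S\]
is $O(X^{1+\varepsilon}(|S|+X^{-\eta}))$, for every $\varepsilon>0$.
\end{theorem}

\subsection{Concluding Theorem \ref{thm:GK}}
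We may assume that $X$ is large. It suffices to treat one admissible function $F$, and to show that, outside the permitted exceptional set,
\begin{align}\label{eq:goal}
|F(a_1,\dots,a_N)-F_0N|\leq\varepsilon N\qquad(A^{-1}\log X\leq N\leq A\log X).
\end{align}
Put $A_1=3A+1$, and take $B\geq A_1$ sufficiently large in terms of $\rho,F,A,\varepsilon$.

We first dispose of huge partial quotients. Suppose that two primes $p\neq p'$ in $]X,2X]$ admit fractions with $u,u'\leq X^{A_1}$ and
\[|cp^\rho-t/u|\leq X^{-B},\qquad|cp'^\rho-t'/u'|\leq X^{-B}.\]
The rational number $p'^{\rho_1}(t/u)^{\rho_2}-p^{\rho_1}(t'/u')^{\rho_2}$ has denominator at most $X^{2\rho_2A_1}$ and absolute value at most $X^{O_{\rho,A}(1)-B}$, so it vanishes. Since $tt'\neq0$, this makes $(p/p')^\rho$ rational, which is false. After discarding at most one prime, we therefore have
\begin{align}\label{eq:jump}
u_{n-1}\leq X^{A_1}\ \Longrightarrow\ a_n\text{ exists and }u_n\leq X^B.
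\end{align}

Call a word $w$ of length $L$ \emph{good} if $|F(w)-F_0L|\leq\varepsilon L/2$ and $q(w)\leq Q:=\ue^{2L}$, and \emph{bad} otherwise. Apply Lemma \ref{lm:deviation} to $F$ and to $\log q$, whose mean is less than $2$. We obtain $k$ and $\sigma>0$ such that
\begin{align}\label{eq:bad}
\sum_{w\text{ bad}}q(w)^{-2}\leq2\ue^{-\sigma L}\qquad(k\mid L).
\end{align}
With $\eta$ from Theorem \ref{thm:upper}, let $L$ be the largest multiple of $k$ for which $2Q^2\leq X^{\min\{\eta,1/B\}}$. Thus $L\asymp\log X$. Let $S$ be the union of the following closed intervals:
\begin{itemize}
\item $I(\overline w)$, for each bad word $w$ with $q(w)\leq Q$;
\item the closure of $\bigcup_{b:\,q(vb)>Q}I(vb)$, for each word $v$ with $0\leq|v|<L$ and $q(v)\leq Q$, where $b$ runs over positive integers.
\end{itemize}
An interval of the second kind has length $1/(q(v)q(vb_0))$, where $b_0$ is the least permitted $b$, and $q(vb_0)\leq2Q$. Hence all these intervals have length at least $1/(2Q^2)\geq X^{-\eta}$. Every irrational number in $S$ begins with the reverse of a bad word, so $|S|\leq2\ue^{-\sigma L}$ by \eqref{eq:words} and \eqref{eq:bad}.

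By Theorem \ref{thm:upper}, after discarding $O(X^{1-\delta})$ primes we have $u_{n-1}/u_n\notin S$ whenever $X^{1/B}<u_n\leq X^B$. For such $n$ we have $q(a_n,\dots,a_1)>Q$. The definition of $S$ then shows that
\begin{align}\label{eq:good}
n\geq L\text{ and }(a_{n-L+1},\dots,a_n)\text{ is good}.
\end{align}

We claim that $u_N$ exists and is at most $X^{A_1}$ for all $N\leq A\log X$. If this holds for $N-1$, then $u_N\leq X^B$ by \eqref{eq:jump}. Using \eqref{eq:good} to remove good words from the right, we get
\[(a_1,\dots,a_N)=w_0w_1\cdots w_l,\qquad q(w_0)\leq X^{1/B},\quad w_1,\dots,w_l\text{ good}.\]
Hence $u_N\leq X(2\ue^{2L})^l\leq X\ue^{3N}\leq X^{A_1}$, and the claim follows by induction. The same factorization gives
\[|F(a_1,\dots,a_N)-F_0N|\leq\frac{\varepsilon N}2+O_F\Big(1+\frac NL+\frac{\log X}B\Big).\]
This implies \eqref{eq:goal}, since $B$ and $X$ are large. \qed

\subsection{Concluding Corollary \ref{cor:GK}}
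For primes, take $c=1$ and sum over dyadic ranges above $\sqrt x$. For integers, fix a small $\kappa>0$. The upper limit of the proportion of $n\leq x$ without a prime factor exceeding $x^\kappa$ tends to $0$ with $\kappa$. Write any other $n$ as $bp$ with $p>x^\kappa$. For each $b$, apply Theorem \ref{thm:GK} to dyadic ranges of $p$, with $c=b^\rho$ and with $A$ enlarged in terms of $\kappa$ and $\rho$. The number of exceptions is
\[\ll\sum_{b\leq x^{1-\kappa}}(x/b)^{1-\delta}\ll x^{1-\kappa\delta}.\]
Now let $x\rightarrow+\infty$, and then $\kappa\rightarrow0$. \qed

\subsection{Concluding Theorem \ref{thm:main}}
Every solution of $|t^2-Du^2|<\sqrt D$ in coprime positive integers comes from a convergent of $\sqrt D$; see \cite[Theorem 7.24]{NZM91}. Each $D$ thus contributes $O(\log x)$. We may therefore discard the $D\leq x/\log^2x$ and any fixed number of exceptional sets from Corollary \ref{cor:GK}, applied with $\rho=\frac12$ and $A$ large.

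Since $t_n+u_n\sqrt D\asymp u_n\sqrt D$, the third condition of regularity shows that $t_n+u_n\sqrt D\leq D^{\frac12+\alpha}$ is equivalent to $n\leq N$, where
\begin{align}\label{eq:N}
N=\Big(\frac{12\alpha\log2}{\pi^2}+O(\varepsilon)\Big)\log x.
\end{align}
Moreover $|t_n^2-Du_n^2|=(2\sqrt D+O(1))\Theta_n$, where
\[\Theta_n:=u_n|t_n-u_n\sqrt D|=\big([a_{n+1};a_{n+2},\dots]+[0;a_n,\dots,a_1]\big)^{-1}.\]
For almost every real number, the corresponding sequence $(\Theta_n)$ has a continuous limiting distribution function $G$, with $G(z)=z/\log2$ for $0\leq z\leq\frac12$; see \cite{BJW83}.

If $k=k(\varepsilon)$ is large and $n>k$, the word $(a_{n-k},\dots,a_{n+k})$ determines $\Theta_n$ to within $\varepsilon$. Choose finitely many words of length $2k+1$ whose $\mu$-measures add up to at least $1-\varepsilon$. By Corollary \ref{cor:GK}, we may assume that their frequencies in $(a_1,\dots,a_N)$ differ from these measures by at most $\varepsilon$ in total. Comparing with a typical real number, we see that the proportion of $n\leq N$ with $|t_n^2-Du_n^2|<\lambda\sqrt D$ lies between $G(\frac\lambda2-3\varepsilon)-O(\varepsilon)$ and $G(\frac\lambda2+3\varepsilon)+O(\varepsilon)$. Multiply by \eqref{eq:N}, sum over $D$, and let $\varepsilon\rightarrow0$. \qed

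\section{Upper bound for convergents}\label{sec:upper}

\subsection{Linearization}
Let $d\geq1$ be an integer and $X\geq2$. A \emph{system of size $(d,X)$} consists of two tuples $G,\Phi$, each of at most $d$ polynomials of degree at most $d$ in $N\leq d$ variables. We require that, for some positive integer $q_0\leq X^d$, the coefficients of $G$ and $q_0\Phi$ be integers of absolute value at most $X^d$. A \emph{solution} is a vector $P\in\bZ^N$ with
\[|P|_\infty\leq X^d,\qquad G(P)=0,\qquad|\Phi(P)|_\infty\leq d.\]
To a solution we attach
\[T_P:=\{v\in\bZ^N:\ud G_P(v)=0\},\qquad\sN(P):=|\{v\in T_P:|\ud\Phi_P(v)|_\infty\leq1\}|.\]

\begin{proposition}\label{prop:linear}
Let $1\leq K\leq X^d$. A system of size $(d,X)$ has $O_{d,\varepsilon}(KX^\varepsilon)$ solutions with $\sN(P)\leq K$.
\end{proposition}

We postpone the proof to Section \ref{sec:Vojta}.

\subsection{The tangent lattice}
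Let $X,c$ be as in Theorem \ref{thm:upper}, with $X$ large, and let $U$ be an integer with $\frac12X^{1/B}\leq U\leq X^B$. By a \emph{point} we mean a pair $(p,\gamma)$, where $p\sim X$ is prime and
\[\gamma=\begin{pmatrix}t&t'\\u&u'\end{pmatrix}\in\mathrm{SL}_2(\bZ),\qquad u\sim U,\quad|u'|\leq u,\quad|t-\theta u|\leq\frac1u,\quad\theta:=cp^\rho.\]
Distinct fractions $t/u$ are at least $1/(4U^2)$ apart, and $t/u$ determines $u'$ modulo $u$. So each $p$ occurs in $O(1)$ points. Put
\[g:=b\gamma,\qquad b:=\begin{pmatrix}U&-U\theta\\0&1/U\end{pmatrix}.\]
Then $g\in\mathrm{SL}_2(\bR)$ has bounded entries, and $g_{21}>1$.

Let $\fg\simeq\bZ^3$ be the lattice of integral $2\times2$ matrices of trace zero. Give $\fg_\bR$ the Euclidean norm $|\cdot|$ of $\bR^3$ and the pairing $\langle\xi,\xi'\rangle=\operatorname{tr}(\xi\xi')$. The symbol $\perp$ refers to this pairing, which is non-degenerate modulo every odd prime. The trilinear form $\langle\xi,[\xi',\xi'']\rangle$ is alternating. Write
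\[H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad M:=\gamma^{-1}H\gamma\in\fg.\]

The integral tangent vectors to $\bA^1\times\mathrm{SL}_2$ at $(p,\gamma)$ are the vectors $(h,\gamma\xi)$ with $v=(h,\xi)\in\bZ\times\fg$. Since $b^{-1}Hb=H-2\theta E$, the derivative $\dot g$ of $g$ along $v$ satisfies
\[g^{-1}\dot g=\xi-\frac{\rho h}p\,\theta\gamma^{-1}E\gamma=\xi-\frac{\rho h}{2p}(M-g^{-1}Hg).\]
As $g$ is bounded, it follows that
\begin{align}\label{eq:norm}
\frac{|h|}X+|\dot g|_\infty\asymp\|v\|,\qquad\text{where}\quad\|v\|^2:=\Big(\frac hX\Big)^2+\Big|\xi-\frac{\rho h}{2p}M\Big|^2.
\end{align}
In this Euclidean norm, $\bZ\times\fg$ has covolume $1/X$. For a polynomial $\Psi$ in the entries of $\gamma$, let $\partial_\xi\Psi$ be its derivative at $\gamma$ in the direction $\gamma\xi$.

\begin{lemma}\label{lm:points}
Let $\Psi_1,\dots,\Psi_s$, with $0\leq s\leq3$, be integral polynomials in the entries of $\gamma$, of degree at most $2$ and with coefficients at most $X$ in absolute value. Let $e_1,\dots,e_s$ be bounded non-negative integers, and let $J,j$ be integers with $1\leq J\leq X$ and $|j|\leq J$. Let $\sA$ be a set of points satisfying
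\[p^{e_i}\mid\Psi_i(\gamma)\quad(1\leq i\leq s),\qquad|Ju'-ju|\leq u.\]
At each of them, let $T$ be the lattice of $(h,\xi)\in\bZ\times\fg$ with
\begin{align}\label{eq:T}
\partial_\xi\Psi_i\equiv e_ih\,\Psi_i(\gamma)/p\pmod{p^{e_i}}\qquad(1\leq i\leq s),
\end{align}
and put $\ell(v)=J\dot g_{22}-j\dot g_{21}$. Suppose that, at each point of $\sA$, at most $K$ vectors $v\in T$ satisfy $\|v\|\leq1$ and $|\ell(v)|\leq1$. Then $|\sA|\ll KX^\varepsilon$.
\end{lemma}

\proof
There are $O(X)$ points, so we may assume $1\leq K\leq X$. Split $]X,2X]$ into $O(X^\varepsilon)$ intervals of length at most $X^{1-\varepsilon}$. On each of them, Taylor's formula gives $\tilde\theta\in\bQ[n]$, of bounded degree and height $X^{O(1)}$, such that $\tilde\theta(n)-cn^\rho$ and its derivative are $O(X^{-2B-2})$. Define $\tilde g$ like $g$, with $\tilde\theta$ in place of $\theta$. At our points $\tilde g$ is bounded, and its derivative along $v$ is $\dot g+O(\|v\|/X)$.

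Consider the system in the variables $n,t,t',u,u',w_1,\dots,w_s$ whose equations are
\[tu'-t'u=1,\qquad\Psi_i(\gamma)=n^{e_i}w_i\quad(1\leq i\leq s),\]
and in which $\Phi$ consists of $n/X$, the entries of $\tilde g$, and $(Ju'-ju)/U$. It has size $(O_\varepsilon(1),X)$, and each point of $\sA$ in the chosen interval gives a solution $P$. The linearized equations determine the $w_i$-components of a tangent vector, and these are integers exactly when \eqref{eq:T} holds. So $T_P$ is identified with $T$. By \eqref{eq:norm}, the condition $|\ud\Phi_P(v)|_\infty\leq1$ implies $\|v\|\ll1$ and $|\ell(v)|\leq1$. Dilating a symmetric convex body by a bounded factor multiplies its number of lattice points by $O(1)$. Hence $\sN(P)\ll K$, and Proposition \ref{prop:linear} applies.
\endproof

\subsection{Resonant points}
A point is \emph{$Y$-resonant} if there are $C\in\fg\setminus\{0\}$ and $r\in\bZ$ with
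\[|C|,|r|\leq Y,\qquad\langle C,M\rangle\equiv r\pmod p.\]

\begin{proposition}\label{prop:resonance}
There is $\eta=\eta(\rho,B)\in\,]0,1[$ such that, for all large $X$ and all $c,U$ as above, at most $X^{1-\eta}$ points are $X^\eta$-resonant.
\end{proposition}

Suppose that this is false. Then there is a sequence of triples $(X,c,U)$, with $X\rightarrow+\infty$, along which $X^{1-o(1)}$ points are $X^{o(1)}$-resonant. We work along this sequence and pass freely to subsequences. A set of points is \emph{large} if it has at least $X^{1-o(1)}$ elements. A quantity is \emph{small} if it is at most $X^{o(1)}$ in size, uniformly over the points considered.

Two remarks will be used repeatedly. A small integer divisible by $p$ is zero. Also, boundedly many small integers attached to each point of a large set can be made independent of the point by passing to a large subset.

\begin{lemma}\label{lm:direction}
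Let $\Psi_i,e_i,T$ be as in Lemma $\ref{lm:points}$, and suppose that $p^{e_i}\mid\Psi_i(\gamma)$ for all $i$ on a large set. After passing to a large subset, there is a subspace $\fh\subset\fg_\bQ$, possibly zero, such that at each point:
\begin{enumerate}
\item[(a)] $\fh$ has a basis of small vectors $\xi$ with $(0,\xi)\in T$;
\item[(b)] there is $(h_0,\xi_0)\in T$, with $h_0\neq0$ small, for which
\[\zeta:=2\rho_2p\,\xi_0-\rho_1h_0M\in\fg\]
is at a small distance from $\fh_\bR$.
\end{enumerate}
\end{lemma}

\proof
Apply Lemma \ref{lm:points} with $J=1$ and $j=0$. For each fixed $\varepsilon>0$, only $O(X^{1-\varepsilon})$ of our points have at most $X^{1-2\varepsilon}$ vectors of $T$ in the unit ball. So, on a large subset, there are at least $X^{1-o(1)}$ such vectors. Let $\Lambda$ be the lattice they generate. It has a fundamental domain of bounded diameter in its span, whence $\covol(\Lambda)\leq X^{-1+o(1)}$.

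Let $\Lambda_0=\Lambda\cap\{h=0\}$, viewed inside $\fg$, and let $\fh$ be its span. As $\Lambda_0$ is a sublattice of $\bZ^3$ with the usual norm, $\covol(\Lambda_0)\geq1$, where the zero lattice has covolume $1$. In particular $\Lambda\neq\Lambda_0$, so $\Lambda=\Lambda_0+\bZ(h_0,\xi_0)$ with $h_0\neq0$. By \eqref{eq:norm},
\[\covol(\Lambda)^2=\covol(\Lambda_0)^2\Big\{\Big(\frac{h_0}X\Big)^2+\Big(\frac{\dist(\zeta,\fh_\bR)}{2\rho_2p}\Big)^2\Big\}.\]
Therefore $\covol(\Lambda_0)$, $h_0$ and $\dist(\zeta,\fh_\bR)$ are all small. A reduced basis of $\Lambda_0$ is then small, and we make it independent of the point.
\endproof

\proof[Proof of Proposition $\ref{prop:resonance}$]
\emph{First round.} We show that there is a small $C\in\fg\setminus\{0\}$ such that
\begin{align}\label{eq:eigen}
[M,C]\wedge C\equiv0\pmod p
\end{align}
on a large set.

Let $s$ be the largest integer for which, along some subsequence, there are linearly independent small $C_1,\dots,C_s\in\fg$ and small $r_1,\dots,r_s\in\bZ$ with
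\[\Psi_i:=\langle C_i,M\rangle-r_i\equiv0\pmod p\qquad(1\leq i\leq s)\]
on a large set. By assumption $1\leq s\leq3$. If $s=3$, Cramer's rule gives $mM\equiv C\pmod p$ with a small integer $m\neq0$ and a small $C\in\fg$. Here $C\neq0$ because $M^2=1$, and \eqref{eq:eigen} holds.

Now let $s\leq2$, and let $\sC$ be the span of the $C_i$. Apply Lemma \ref{lm:direction} to these $\Psi_i$, with all $e_i=1$. The space $\fh^\perp$ has a basis of small vectors $C'\in\fg$. For each of them, (b) shows that $\langle C',\zeta\rangle$ is a small integer, and it is congruent to $-\langle\rho_1h_0C',M\rangle$ modulo $p$. The maximality of $s$ forces $C'\in\sC$. Thus $\fh^\perp\subset\sC$, that is, $\sC^\perp\subset\fh$.

Since $\partial_\xi M=[M,\xi]$, property (a) and \eqref{eq:T} give
\begin{align}\label{eq:triple}
\langle C',[M,\xi]\rangle\equiv0\pmod p
\end{align}
for $C'$ and $\xi$ in small bases of $\sC$ and $\fh$. These bases generate subgroups of $\sC\cap\fg$ and $\fh\cap\fg$ of small index, which is prime to $p$. Hence \eqref{eq:triple} holds for all $C'\in\sC\cap\fg$ and $\xi\in\sC^\perp\cap\fg$. One of $\sC,\sC^\perp$ is a line, spanned by a small $C\in\fg$, and the other is $C^\perp$. As the trilinear form is alternating, $[M,C]$ is orthogonal to $C^\perp\cap\fg$ modulo $p$. This is \eqref{eq:eigen}.

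\smallskip
\emph{Second round.} Put
\[R:=\gamma C\gamma^{-1}=\begin{pmatrix}R_0&R_1\\R_{-1}&-R_0\end{pmatrix},\qquad\text{so that}\quad[H,R]_i=2iR_i\quad(i=1,0,-1).\]
By \eqref{eq:eigen}, the reduction of $R$ modulo $p$ is an eigenvector of $[H,\cdot\,]$. Thus exactly two of $R_1,R_0,R_{-1}$ are divisible by $p$.

We check that $R_0R_{-1}\neq0$. The entry $R_{-1}$ is the value at $(u,u')$ of a non-zero binary quadratic form with small integral coefficients. Since $(u,u')=1$ and $u>\frac12X^{1/B}$, it does not vanish. Next, $R_0-\theta R_{-1}$ is the upper left entry of $bRb^{-1}=gCg^{-1}$, so it is small. As $\theta\geq X^\rho$, we get $R_0\neq0$.

Let $e_0,e_{-1}$ be the exact $p$-adic valuations of $R_0,R_{-1}$. They are bounded, because these integers have size $X^{O(1)}$. Let $e_1=1$ if $p\mid R_1$, and $e_1=0$ otherwise. Make the $e_i$ constant on a large subset, and apply Lemma \ref{lm:direction} to the three polynomials $R_i$ with these exponents. We obtain new $\fh,h_0,\xi_0,\zeta$.

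Note that $\partial_\xi R=\gamma[\xi,C]\gamma^{-1}$. Let $\xi$ belong to the small basis of $\fh$. By \eqref{eq:T}, the entries of $\partial_\xi R$ vanish modulo $p$ in the same two positions as those of $R$. Hence $[\xi,C]\wedge C$ is divisible by $p$, and being small, it is zero. So the linear map $\xi\mapsto[\xi,C]\wedge C$, whose norm is small, vanishes on $\fh$. By (b), its value at $\zeta$ is small. That value is also divisible by $p$, in view of \eqref{eq:eigen} and $\zeta\equiv-\rho_1h_0M\pmod p$. We conclude that
\[[\zeta,C]=\kappa C\quad\text{for some }\kappa\in\bQ.\]
Conjugating by $\gamma$, we get $2\rho_2p\,\partial_{\xi_0}R-\rho_1h_0[H,R]=\kappa R$, and so
\[2\rho_2\,\frac{p\,\partial_{\xi_0}R_i}{R_i}=\kappa+2i\rho_1h_0\qquad(i=0,-1).\]
On the other hand, $e_i$ is the exact valuation of $R_i$ for these two indices, so \eqref{eq:T} gives
\[\frac{p\,\partial_{\xi_0}R_i}{R_i}\equiv e_ih_0\pmod{p\bZ_p}.\]
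Subtracting the two equations, we find $\rho_2(e_0-e_{-1})h_0\equiv\rho_1h_0\pmod p$. Both sides are small and $h_0\neq0$. Therefore $\rho=e_0-e_{-1}\in\bZ$, a contradiction.
\endproof

\subsection{Concluding Theorem \ref{thm:upper}}
Take $\eta$ from Proposition \ref{prop:resonance}, and put $J=[X^\eta]$. Consider a point which is not $X^\eta$-resonant. Any non-zero integral linear form on $\bZ\times\fg$ can be written as $nh+\frac12\langle C,\xi\rangle$ with $n\in\bZ$ and $C\in\fg$. Its norm with respect to \eqref{eq:norm} is
\[\asymp|C|+|4\rho_2pn+\langle\rho_1C,M\rangle|.\]
This is $\gg X$ if $C=0$, and $\gg X^\eta$ otherwise, since the point is not resonant. By Mahler's transference theorem \cite[Chapter VIII]{Ca59}, the lattice $\bZ\times\fg$ has a basis of vectors of norm $O(1/J)$.

Let $|j|\leq J$. The form $\ell$ of Lemma \ref{lm:points} has norm $\asymp J$: the upper bound follows from \eqref{eq:norm}, and $\ell(0,E)=Jg_{21}>J$. Hence the body $\|v\|\leq1$, $|\ell(v)|\leq1$ still has volume $O(1/J)$ after being thickened by $O(1/J)$. It therefore contains $O(X/J)$ lattice vectors. By Lemma \ref{lm:points} with $s=0$, there are $O(X^{1+\varepsilon}/J)$ non-resonant points with $|u'/u-j/J|\leq1/J$.

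The set $S\cup(-S)$ is covered by $O(J|S|)$ intervals of this form. Adding the resonant points, we find that $O(X^{1+\varepsilon}|S|+X^{1-\eta})$ points have $|u'|/u\in S$. Finally, a convergent with $u_n\sim U$ gives a point whose columns are $(t_n,u_n)$ and $\pm(t_{n-1},u_{n-1})$. Summing over $O(\log X)$ powers of two $U$ completes the proof. \qed

\section{Counting by tangent vectors}\label{sec:Vojta}

It remains to prove Proposition \ref{prop:linear}. We first express Theorem \ref{thm:Vojta} as a bound for Jacobians.

\begin{lemma}\label{lm:Jacobian}
Let $W\subset\bA^N$ be an irreducible closed subvariety over $\bQ$ of dimension $r\geq1$, and let $f_1,\dots,f_r\in\bQ(W)^\times$. There is a non-empty smooth Zariski open set $W^\circ\subset W$, on which the $f_i$ are regular, such that
\[|\det(\ud f_i(v_j))|\ll(1+|P|_\infty)\prod_{i\leq r}|f_i(P)|\]
for all $P\in W^\circ\cap\bZ^N$ and all bases $v_1,\dots,v_r$ of the lattice of vectors in $\bZ^N$ tangent to $W$ at $P$. The implied constant depends only on $W$ and the $f_i$.
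\end{lemma}

\proof
We may assume that $W$ is geometrically irreducible, since otherwise it has no smooth rational point. Take a resolution $\pi:Y\rightarrow\overline W$ of the projective closure, with a simple normal crossings divisor $\Delta$ containing the zeros and poles of the $f_i$. Then
\[\omega:=\frac{\ud f_1}{f_1}\wedge\dots\wedge\frac{\ud f_r}{f_r}\]
is a global section of $K_Y+\Delta$. Apply Theorem \ref{thm:Vojta} with $\varepsilon=1$, taking for $\mathcal L$ the pull-back of a hyperplane. Choose $W^\circ$ disjoint from $\pi(Z)$ and such that $\pi$ is an isomorphism over it.

Fix an adelic metric on $K_Y$, given at almost all primes by a smooth model of $Y$ to which $\pi$ extends. The vector $\bv=v_1\wedge\dots\wedge v_r$ spans the fibre of the dual bundle at $P$, so
\[h_{K_Y}(P)=\log\|\bv\|_\infty+\sum_p\log\|\bv\|_p+O(1).\]
Let $z_1,\dots,z_N$ be the coordinates. The $r$-forms $\ud z_{i_1}\wedge\dots\wedge\ud z_{i_r}$ are regular on $\pi^{-1}(W)$. On the compact subset of $Y(\bQ_p)$ lying over $\bZ_p^N$, their norms are at most a constant $c_p$, and $c_p=1$ for almost all $p$. Their values on $\bv$ are integers with no common factor, because the lattice is primitive in $\bZ^N$. Hence $\|\bv\|_p\geq1/c_p$ for all $p$, and so $\log\|\bv\|_\infty\leq h_{K_Y}(P)+O(1)$.

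At the real place, $\log\|\omega(P)\|_\infty\leq\lambda_{\Delta,\infty}(P)+O(1)$. Consequently
\[\log|\omega(\bv)|\leq\lambda_{\Delta,\infty}(P)+h_{K_Y}(P)+O(1)\leq\log(1+|P|_\infty)+O(1),\]
which is the assertion.
\endproof

\begin{lemma}\label{lm:repulsion}
A system of size $(d,X)$ has only $O_d(1)$ solutions $P$ such that
\begin{align}\label{eq:long}
|\ud\Phi_P(v)|_\infty\geq X^{1/d}\qquad\text{for all }v\in T_P\setminus\{0\}.
\end{align}
\end{lemma}

\proof
Suppose not. Then there is a sequence of systems of sizes $(d,X_\nu)$ whose sets $\sA_\nu$ of such solutions satisfy $|\sA_\nu|\rightarrow+\infty$. Necessarily $X_\nu\rightarrow+\infty$. We may assume that the numbers of variables and polynomials do not depend on $\nu$. Let $s_\nu\in\bZ^{N_0}$ list $q_0$ and the coefficients of $G$ and $q_0\Phi$. Fix an integer $l>d^2(N_0+1)$.

Choose a non-principal ultrafilter on the indices $\nu$; the words ``for most $\nu$'' refer to it. Let $\bQ^*$ be the corresponding ultrapower of $\bQ$, and let $s$ be the class of $(s_\nu)$. The ultraproduct of the $\sA_\nu$ is uncountable, whereas only countably many elements of $\bQ^*$ are algebraic over a given finitely generated field. So we can choose in it elements $P_1,\dots,P_l$ such that
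\[r_i:=\operatorname{trdeg}\big(\bQ(s,P_1,\dots,P_i)/\bQ(s,P_1,\dots,P_{i-1})\big)\geq1\qquad(1\leq i\leq l).\]
For $0\leq i\leq l$, let $W_i$ be the affine variety over $\bQ$ with generic point $(s,P_1,\dots,P_i)$, and put $r_0=\dim W_0$. These varieties do not depend on $\nu$. For most $\nu$, the integral point
\[\mathbf P_\nu=(s_\nu,P_{1,\nu},\dots,P_{l,\nu})\]
lies in $W_l$ and avoids any prescribed proper closed subset. By generic smoothness, we may assume that its projections are smooth points of the $W_i$, and that the projections $W_i\rightarrow W_{i-1}$ are surjective on the tangent spaces there.

Let $\Lambda_0$ be the lattice of integral tangent vectors to $W_l$ at $\mathbf P_\nu$. For $1\leq i\leq l+1$, let $\Lambda_i$ consist of those whose components along $s,P_1,\dots,P_{i-1}$ vanish. Taking the next component identifies $\Lambda_i/\Lambda_{i+1}$ with a lattice $L_i$ of rank $r_i$. Here $L_0\subset\bZ^{N_0}$. For $i\geq1$ we have $L_i\subset T_{P_{i,\nu}}$, because $G(P_i)$, as a tuple of polynomials in $(s,P_i)$, vanishes on $W_l$.

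Choose $r_0$ coordinates of $s$ whose determinant on a basis of $L_0$ is a non-zero integer. For $i\geq1$, condition \eqref{eq:long} and Minkowski's theorem show that $\ud\Phi(L_i)$ is a lattice of rank $r_i$ and covolume $\gg X_\nu^{r_i/d}$. By the Cauchy--Binet formula, some $r_i$ components of $\Phi(P_i)$ have Jacobian $\gg X_\nu^{r_i/d}$ on a basis of $L_i$. There are finitely many possible choices, so one choice serves for most $\nu$.

We have selected $r_0+\dots+r_l=\dim W_l$ non-zero rational functions on $W_l$. The differentials of the $i$-th group vanish on $\Lambda_{i+1}$. In a basis of $\Lambda_0$ adapted to the filtration, the Jacobian matrix is thus block triangular, and its determinant is $\gg X_\nu^{l/d}$ in absolute value. At $\mathbf P_\nu$, the functions of group $0$ are at most $X_\nu^d$ and the others are at most $d$. Lemma \ref{lm:Jacobian} now gives
\[X_\nu^{l/d}\ll X_\nu^{d(N_0+1)}\]
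for most $\nu$, contrary to the choice of $l$.
\endproof

\proof[Proof of Proposition $\ref{prop:linear}$]
We may assume that $X$ is large. Let $m\leq d$ be the number of components of $\Phi$, and put $L=[X^\varepsilon]+1$. For $\mathbf e\in\bZ_{\geq0}^m$, set
\[\sB(\mathbf e):=\prod_{j\leq m}[-L^{-e_j},L^{-e_j}],\qquad\sN(P,\mathbf e):=|\{v\in T_P:\ud\Phi_P(v)\in\sB(\mathbf e)\}|.\]
Fix a solution with $\sN(P)\leq K$; in particular $\ud\Phi_P$ is injective on $T_P$. Starting from $\mathbf e=0$, we shrink the box as follows.

Suppose that $\ud\Phi_P(v)\in L^{-1}\sB(\mathbf e)$ for some non-zero $v\in T_P$. Then a suitable integral multiple $y$ of $\ud\Phi_P(v)$ satisfies
\[2/L<\max_jL^{e_j}|y_j|\leq3/L.\]
Obtain $\mathbf e'$ by increasing $e_j$ by $1$ for an index $j$ attaining the maximum. The boxes $\sB(\mathbf e')+ky$, for $0\leq k<L$, are disjoint and lie in $4\sB(\mathbf e)$. The latter is covered by $8^m$ translates of $\frac12\sB(\mathbf e)$, each of which contains at most $\sN(P,\mathbf e)$ elements of $\ud\Phi_P(T_P)$. Hence
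\[\sN(P,\mathbf e')\leq8^mL^{-1}\sN(P,\mathbf e).\]
Since $\sN(P,\mathbf e)\geq1$, the process stops after $n=\sum_je_j$ steps, with $(L/8^m)^n\leq K\leq X^d$. Thus $n\ll1$ and $L^n\ll K$.

Now sort the solutions according to the final vector $\mathbf e$ and the integers $k_j=[L^{e_j+2}\Phi_j(P)]$. There are $O(KL^{2m})$ classes. In a given class, replace $\Phi$ by
\[\Phi_j':=L^{e_j+2}\Phi_j-k_j\qquad(1\leq j\leq m).\]
The members of the class are solutions of the new system, which has size $(d',X)$ for some $d'=d'(d,\varepsilon)\geq1/\varepsilon$. They satisfy $|\ud\Phi'_P(v)|_\infty>L\geq X^{1/d'}$ for all non-zero $v\in T_P$. By Lemma \ref{lm:repulsion}, each class has $O(1)$ members. As $\varepsilon$ is arbitrary, the proposition follows.
\endproof

\section{Lower bound for $S^\rf(x;\alpha,\beta)$}\label{sec:window}

We prove Theorem \ref{thm:window}. The intervals $]2^{j-1},2^j]$, $j\geq0$, cover $]\frac12,+\infty[$. So we can fix $j\geq0$ and $\frac12<\vartheta_1<\vartheta_2\leq1$ with
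\[\tfrac12+\beta<2^j\vartheta_1<2^j\vartheta_2<\tfrac12+\alpha.\]
By Theorem \ref{thm:Hooley}, for large $y$ there are at least $c_0\sqrt y\log^2y$ non-square integers $d\in\,]\sqrt y,y]$ with $d^{\vartheta_1}<\varepsilon_d\leq d^{\vartheta_2}$, where $c_0>0$ is fixed. This is enough if $j=0$, so let $j\geq1$.

Write $\varepsilon_d=t+u\sqrt d$. Then $u\leq\sqrt y$, $t\leq2u\sqrt y$, and $t^2\equiv1\pmod{u^2}$. This congruence has $O(2^{\omega(u)})$ roots, where $\omega(u)$ is the number of primes dividing $u$. If $2^k\mid tu$ with $k\geq1$, then either $2^k\mid u$, or $u$ is odd and $2^k\mid t$. The number of such $d$ is therefore
\begin{align*}
&\ll\sum_{\substack{u\leq\sqrt y\\2^k\mid u}}2^{\omega(u)}\frac{\sqrt y}u+\sum_{u\leq\sqrt y}2^{\omega(u)}\Big(\frac{\sqrt y}{2^ku}+1\Big)\ll2^{-k}\sqrt y\log^2y+\sqrt y\log y,
\end{align*}
with absolute constants. Fix $k$ so large that, for all large $y$, at least $\frac12c_0\sqrt y\log^2y$ of our $d$ have $v_2(tu)<k$, where $v_2$ is the $2$-adic valuation.

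For such $d$, put $i=j+v_2(tu)$ and $D=4^id$. Write $\varepsilon_d^n=T_n+U_n\sqrt d$. The integers $n$ with $2^i\mid U_n$ form a subgroup $n_0\bZ$, and $\varepsilon_D=\varepsilon_d^{n_0}$. From $U_{2n}=2T_nU_n$ and $T_{2n}=2T_n^2-1$, we get
\[v_2(U_{2^j})=i>v_2(U_{2^{j-1}}).\]
Hence $n_0=2^j$. Since $\log D=\log d+O(1)$, it follows that $D^{\frac12+\beta}\leq\varepsilon_D\leq D^{\frac12+\alpha}$ for large $y$. Each $D$ arises from at most $k$ values of $d$, and it remains to take $y=x/4^{j+k}$. \qed

\appendix
\section{Large deviations for continued fractions}

Lemma \ref{lm:deviation} is of a standard type, and we include a short proof. Subtracting $F_0|w|$, which is permitted by \eqref{eq:words}, we may assume that $F_0=0$. Put $z=4/\varepsilon$. Let $\phi_k$ be the function on $[0,1]$ which equals $\exp(z|F(w)|/k)$ on the interior of $I(w)$, for each word $w$ of length $k$. Then $\phi_k\rightarrow1$ almost everywhere.

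There is a constant $z'>0$ with $\phi_k^2\ll q(w)^{z'/k}$ on $I(w)$. Moreover,
\[\sum_{|w|=k}|I(w)|\,q(w)^{\frac12}\leq\Big(\sum_{b\geq1}b^{-\frac32}\Big)^k\leq3^k.\]
For $k\geq2z'$, H\"older's inequality therefore gives $\int_0^1\phi_k^2\ll3^{2z'}$. So the $\phi_k$ are uniformly integrable, and $\int_0^1\phi_k\rightarrow1$.

Fix $k$ so large that $|F(ww')-F(w)-F(w')|\leq\varepsilon k/2$ for all $w,w'$, and
\[\sum_{|w|=k}q(w)^{-2}\exp(z|F(w)|/k)\leq2\int_0^1\phi_k\leq4.\]
Let $L=lk$, and cut a word $w$ of length $L$ into words $w_1,\dots,w_l$ of length $k$. If $|F(w)|>\varepsilon L$, then $\sum_i|F(w_i)|>\varepsilon L/2$, that is, $\sum_iz|F(w_i)|/k>2l$. Since $q(w)\geq\prod_iq(w_i)$, the sum in Lemma \ref{lm:deviation} is at most $(4\ue^{-2})^l$. This proves the lemma with $\sigma=(2-\log4)/k$. \qed

\begin{thebibliography}{ELMV12}

\bibitem[AS18]{AS18} M. Aka and U. Shapira, On the evolution of continued fractions in a fixed quadratic field, \emph{J. Anal. Math.} \textbf{134} (2018), 335--397.

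\bibitem[Ar08]{Ar08} V. I. Arnold, Statistics of the periods of continued fractions for quadratic irrationals, \emph{Izv. Math.} \textbf{72} (2008), 1--34.

\bibitem[BJW83]{BJW83} W. Bosma, H. Jager and F. Wiedijk, Some metrical observations on the approximation by continued fractions, \emph{Indag. Math.} \textbf{45} (1983), 281--299.

\bibitem[Bo15]{Bo15} J. Bourgain, A remark on solutions of the Pell equation, \emph{Int. Math. Res. Not.} (2015), 2841--2855.

\bibitem[CHM97]{CHM97} L. Caporaso, J. Harris and B. Mazur, Uniformity of rational points, \emph{J. Amer. Math. Soc.} \textbf{10} (1997), 1--35.

\bibitem[Ca59]{Ca59} J. W. S. Cassels, \emph{An Introduction to the Geometry of Numbers}, Springer, 1959.

\bibitem[C26]{C26} \emph{Counting elliptic curves over $\bQ$ by conductor}, preprint (2026), arXiv:2612.24983.

\bibitem[Di26]{Di26} Y. Diao, On the average of class numbers of indefinite binary quadratic forms, preprint (2026), arXiv:2610.28001.

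\bibitem[ELMV12]{ELMV12} M. Einsiedler, E. Lindenstrauss, Ph. Michel and A. Venkatesh, The distribution of closed geodesics on the modular surface, and Duke's theorem, \emph{Enseign. Math.} \textbf{58} (2012), 249--313.

\bibitem[Fo16]{Fo16} \'E. Fouvry, On the size of the fundamental solution of the Pell equation, \emph{J. Reine Angew. Math.} \textbf{717} (2016), 1--33.

\bibitem[FJ12]{FJ12} \'E. Fouvry and F. Jouve, Fundamental solutions to Pell equation with prescribed size, \emph{Tr. Mat. Inst. Steklova} \textbf{276} (2012), 46--56.

\bibitem[Ho84]{Ho84} C. Hooley, On the Pellian equation and the class number of indefinite binary quadratic forms, \emph{J. Reine Angew. Math.} \textbf{353} (1984), 98--131.

\bibitem[IK02]{IK02} M. Iosifescu and C. Kraaikamp, \emph{Metrical Theory of Continued Fractions}, Kluwer, 2002.

\bibitem[Li68]{Li68} Yu. V. Linnik, \emph{Ergodic Properties of Algebraic Fields}, Springer, 1968.

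\bibitem[M26]{M26} \emph{Manin's conjecture for equivariant compactifications of algebraic groups and homogeneous spaces}, preprint (2026), arXiv:2612.37749.

\bibitem[Mc11]{Mc11} D. McKinnon, Vojta's conjecture implies the Batyrev--Manin conjecture for K3 surfaces, \emph{Bull. Lond. Math. Soc.} \textbf{43} (2011), 1111--1118.

\bibitem[NZM91]{NZM91} I. Niven, H. S. Zuckerman and H. L. Montgomery, \emph{An Introduction to the Theory of Numbers}, 5th ed., Wiley, 1991.

\bibitem[Pa22]{Pa22} H. Pasten, Arithmetic derivatives through geometry of numbers, \emph{Canad. Math. Bull.} \textbf{65} (2022), 906--923.

\bibitem[Re12]{Re12} T. Reuss, Pairs of $k$-free numbers, consecutive square-full numbers, preprint (2012), arXiv:1212.3150.

\bibitem[Vo87]{Vo87} P. Vojta, \emph{Diophantine Approximations and Value Distribution Theory}, Lecture Notes in Math. 1239, Springer, 1987.

\bibitem[Vo98]{Vo98} P. Vojta, A more general $abc$ conjecture, \emph{Int. Math. Res. Not.} (1998), 1103--1116.

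\bibitem[Vo11]{Vo11} P. Vojta, Diophantine approximation and Nevanlinna theory, in \emph{Arithmetic Geometry}, Lecture Notes in Math. 2009, Springer, 2011, 111--224.

\bibitem[Xi18]{Xi18} P. Xi, Counting fundamental solutions to the Pell equation with prescribed size, \emph{Compos. Math.} \textbf{154} (2018), 2379--2402.

\end{thebibliography}

\end{document}
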